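\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Map}{Map}

\title[Positive mean dimension and essential families]
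{Positive mean dimension implies strong infinite-dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a dynamical system of positive mean dimension has a strongly
infinite-dimensional phase space. The theorem holds for each fixed cover: if
$\{U,V\}$ has positive mean dimension, then the complements of $U$ and $V$ form
the first pair of an infinite essential family. It also holds for actions of
all countably infinite amenable and sofic groups. It follows that every minimal
homeomorphism of an infinite, weakly infinite-dimensional compact metrizable
space has the small boundary property and embeds in $[0,1]^{\Z}$.
We then show that the essential family cannot in general be found along an
orbit. There is a system with uniformly positive mean dimension in which, for
every pair of disjoint closed sets, the essential families of its translates
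have bounded size. Thus the Kerr--Li characterization of positive entropy fails
for mean dimension when independence is replaced by essentiality, even among
minimal systems.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gromov's mean dimension \cite{Gro99} counts the real parameters per unit of time
that are needed to describe an orbit. One of its first properties is that it
vanishes when the phase space is finite-dimensional \cite{LW}. We ask how
infinite-dimensional a space must be to carry positive mean dimension, and
whether the reason for positivity can always be seen along orbits.

Throughout, $X$ is a nonempty compact metrizable space, and a system $(X,T)$ is
given by a homeomorphism $T$ of $X$. The order $\ord(\gamma)$ of a finite open
cover $\gamma$ is one less than the largest number of its members with a common
point. Let $\cD(\cU)$ be the least order of a finite open cover refining $\cU$.
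This quantity is monotone under refinement, is subadditive under joins, and does
not increase under pullback by a continuous map. With
$\cU_0^{n-1}=\bigvee_{t=0}^{n-1}T^{-t}\cU$, put
\[
\mdim(X,T,\cU)=\lim_{n\to\infty}\frac{\cD(\cU_0^{n-1})}{n},
\qquad
\mdim(X,T)=\sup_{\cU}\mdim(X,T,\cU).
\]

Garc\'ia-Ramos and Gutman \cite{GG}, and Barak and Lindenstrauss \cite{BL}, began
the study of mean dimension for individual covers, on the model of Blanchard's
local theory of entropy \cite{Bla}. A system has \emph{uniformly positive mean
dimension} (UPMD) if every cover by two non-dense open sets has positive mean
dimension. Answering questions from \cite{GG,BL}, Barak \cite{Bar} proved that a
cover of positive mean dimension has positive entropy.

For entropy, the reason for positivity is understood. By the work of Kerr and Li
\cite{KL}, positive entropy is equivalent to the existence of disjoint closed
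sets $A,B$ and a set of times of positive density at which visits to $A$ and $B$
can be prescribed independently. Independence occurs in zero-dimensional spaces,
so it cannot account for mean dimension. Its counterpart in dimension theory is
the following classical notion.

\begin{Definition}
A \emph{pair} in $X$ is an ordered pair $(A,B)$ of disjoint closed sets. A
\emph{separating function} for it is a continuous $g:X\to[-1,1]$ with $g=-1$ on
$A$ and $g=1$ on $B$.
\begin{enumerate}
\item A finite or infinite sequence of pairs is an \emph{essential family} if,
however one chooses a separating function for each pair, these functions have a
common zero.
\item The space $X$ is \emph{strongly infinite-dimensional} if it has an infinite
essential family, and \emph{weakly infinite-dimensional} otherwise.
\end{enumerate}
\end{Definition}

The opposite faces of the Hilbert cube form an infinite essential family. The
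weakly infinite-dimensional compacta include all those that are countable unions
of finite-dimensional sets, and more generally all compact $C$-spaces. Pol
\cite{Pol81} showed that they need not be such countable unions. See \cite{Eng}
for this theory.

The \emph{pair of} an open cover $\cU=\{U,V\}$ is
$(X\setminus U,X\setminus V)$. If $k$ of its first $n$ translates form an
essential family, then $\cD(\cU_0^{n-1})\ge k$. Lower bounds for mean dimension
are usually obtained in this way. In particular, the two positivity theorems for
hub-and-spoke systems in \cite{BL} turn recurrence or independence in a symbolic
system into such families, by mapping cubes into the phase space. It is natural
to ask for a converse.

\begin{Question}\label{q:main}
Suppose that $\mdim(X,T)>0$.
\begin{enumerate}
\item Must $X$ have an infinite essential family?
\item Must there be a pair with arbitrarily long essential families of
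translates?
\end{enumerate}
\end{Question}

Our main theorem answers the first part affirmatively, for each fixed cover.

\begin{Theorem}\label{thm:main}
If $\mdim(X,T)>0$, then $X$ is strongly infinite-dimensional. Moreover, if
$\cU=\{U,V\}$ is an open cover with $\mdim(X,T,\cU)>0$, then
$(X\setminus U,X\setminus V)$ is the first term of an infinite essential family.
\end{Theorem}

Thus every homeomorphism of a weakly infinite-dimensional compactum has zero
mean dimension. We are not aware of an earlier result of this kind beyond the
finite-dimensional case. In a UPMD system, the theorem says that any two
disjoint closed sets with nonempty interiors begin an infinite essential family.

The proof extends to the setting of \cite{GG}. For an action of a group $G$ and a
finite set $F\subset G$, write $\cU^F=\bigvee_{g\in F}g^{-1}\cU$. Amenable and
sofic mean dimension are recalled in Section~\ref{sec:groups}.

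\begin{Theorem}\label{thm:groups}
Let a countably infinite group $G$ act on $X$ by homeomorphisms, and let $\cU$ be
a finite open cover. Assume one of the following:
\begin{enumerate}
\item $\inf_F\cD(\cU^F)/|F|>0$, where $F$ runs over the nonempty finite subsets
of $G$;
\item $G$ is amenable and $\mdim(X,G,\cU)>0$;
\item $G$ has a sofic approximation $\Sigma$ with $\mdim_\Sigma(X,G,\cU)>0$.
\end{enumerate}
Then $X$ is strongly infinite-dimensional. If $\cU$ has two members, then its
pair is the first term of an infinite essential family.
\end{Theorem}

Lindenstrauss \cite{Lin99} proved that an infinite minimal system of zero mean
dimension has the first three properties below, and Elliott and Niu \cite{EN}
proved that it has the fourth. Theorem~\ref{thm:main} therefore gives them under
a hypothesis on the space alone.

\begin{Corollary}
Let $T$ be a minimal homeomorphism of an infinite, weakly infinite-dimensional
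compact metrizable space $X$. Then $(X,T)$ has the small boundary property, is
an inverse limit of systems of finite entropy, and embeds in the shift on
$[0,1]^{\Z}$. The crossed product $C(X)\rtimes_T\Z$ absorbs the Jiang--Su algebra
tensorially.
\end{Corollary}

The second part of Question~\ref{q:main} has a negative answer. We write $\sigma$
for the shift.

\begin{Theorem}\label{thm:example}
For every $0<\eps<1$ there is a closed shift-invariant set
$X\subset[0,1]^{\Z}$ with the following properties.
\begin{enumerate}
\item For every pair $(A,B)$ in $X$ there is $d$ such that the family
$(\sigma^{-t}A,\sigma^{-t}B)_{t\in F}$ is inessential for every $F\subset\Z$ with
$|F|\ge d$.
\item $(X,\sigma)$ has UPMD.
\item $(X,\sigma)$ has a minimal subsystem of mean dimension at least $1-\eps$.
\end{enumerate}
\end{Theorem}

\subsection*{Remarks:}
\begin{enumerate}
\item Property (1) of Theorem~\ref{thm:example} passes to subsystems, so the
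answer is also negative for minimal systems. On the other hand, by \cite{Bar} and
\cite{KL}, any two nonempty open subsets of $X$ have an independence set of
positive density.
\item Every infinite-dimensional compactum has essential families of every finite
length, so the content of Theorem~\ref{thm:main} is that one family can be
continued forever. Linear growth of $\cD(\cU_0^{n-1})$ is needed for this: no
sublinear rate suffices (Example~\ref{ex:slow}).
\item One cannot conclude that $X$ contains a Hilbert cube. The full shift over
the pseudo-arc contains no arc, and has mean dimension one by \cite{Tsu19}.
\end{enumerate}

The proof of Theorem~\ref{thm:main} shows that, in the absence of an infinite
essential family, mean dimension is at most half of itself. A polyhedron is the
union of two sets that can be pushed onto its middle skeleton and onto the dual
skeleton. This classical decomposition was used to study widths by Gromov
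\cite{Gro88} and by Balitskiy and Berdnikov \cite{BB}, and to study the fibers of
factor maps by Tsukamoto \cite{TsuH}. We use it to choose pairs, and we induct on
an ordinal rank of essential families that goes back to Pol \cite{Pol83} and
Borst \cite{Bor}. Each step of the induction introduces one new real parameter
per unit of time, and there is no bound on the number of steps. The main point is
to treat the times one residue class after another, completing the whole
induction for one class before starting the next. Each step then contributes an
arbitrarily small density of parameters.

\section{Weak infinite-dimensionality implies zero mean dimension}
\label{sec:main}

We prove a statement that covers Theorem~\ref{thm:main} and will also give
Theorem~\ref{thm:groups}. Call a positive integer \emph{dyadic} if it is a power
of two. Fix homeomorphisms $S_0,S_1,\ldots$ of $X$. For an integer
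$t=\sum_jt_j2^j\ge0$ with $t_j\in\{0,1\}$, put
\[
T_t=S_0^{t_0}\circ S_1^{t_1}\circ S_2^{t_2}\circ\cdots.
\]
If $N$ is dyadic, then
\begin{equation}\label{eq:cocycle}
T_{s+t}=T_s\circ T_t\qquad(0\le s<N,\ N\mid t).
\end{equation}
The choice $S_j=T^{2^j}$ gives $T_t=T^t$. Write
$\cU[N]=\bigvee_{0\le t<N}T_t^{-1}\cU$. Since
$\cU[2N]=\cU[N]\vee T_N^{-1}\cU[N]$, the ratio $\cD(\cU[N])/N$ is nonincreasing
along dyadic $N$. Let $\delta(\cU)$ be its limit.

\begin{Proposition}\label{prop:dyadic}
We have $\delta(\cU)=0$ in each of the following cases:
\begin{enumerate}
\item $\cU$ has two members, and its pair is not the first term of an infinite
essential family;
\item $X$ is weakly infinite-dimensional.
\end{enumerate}
\end{Proposition}

Upper bounds for $\cD$ will come from the following fact
\cite[Props.~2.3 and~2.4]{LW}.

\begin{Lemma}\label{lem:fibers}
Let $f$ be a continuous map from $X$ to a metrizable space. If each fiber of $f$
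lies in a member of the finite open cover $\cU$, then $\cD(\cU)\le\dim f(X)$.
\end{Lemma}

All polyhedra below are compact subsets of Euclidean spaces, and simplices are
closed. We use two standard facts \cite[Chs.~1--2]{RS}. Finitely many
subpolyhedra of a polyhedron are subcomplexes of a single triangulation. The
image of a polyhedron under a piecewise linear (PL) map is a polyhedron of no
larger dimension.

\subsection{The rank of a family}

Let $\cF=(\pi_1,\ldots,\pi_k)$ be a nonempty finite family of pairs. A
\emph{separating map} for $\cF$ is a map $g:X\to[-1,1]^k$ whose $i$th coordinate
is a separating function for $\pi_i$. We use the maximum norm on $\R^k$. If $\cF$
is inessential, it has a separating map without zeros. Multiplying by a large
constant and truncating each coordinate, we obtain one with $\|g(x)\|=1$ for all
$x$.

Call $\cF$ \emph{well-founded} if it is not an initial segment of an infinite
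essential family. By compactness, an infinite sequence of pairs is essential if
all its initial segments are. Hence the tree of essential extensions of a
well-founded family has no infinite branch. We can therefore define an ordinal
rank on well-founded families by setting $\rk\cF=0$ if $\cF$ is inessential, and
\[
\rk\cF=\sup_{\pi}\bigl(\rk(\cF,\pi)+1\bigr)
\]
otherwise. Here $\pi$ runs over all pairs, and $(\cF,\pi)$ is $\cF$ with $\pi$
appended. An extension of an inessential family is inessential, so
\begin{equation}\label{eq:rank}
\alpha>0\ \text{ and }\ \rk\cF\le\alpha
\quad\Longrightarrow\quad
\rk(\cF,\pi)<\alpha .
\end{equation}
Homeomorphisms of $X$ preserve well-foundedness and rank.

\subsection{Halving a polyhedron}

\begin{Lemma}[Halving]\label{lem:halving}
Let $K$ be a triangulation of a polyhedron $Q$ with $\dim Q\le D$, where $D$ is
an integer, and let $d\ge1$. There are a subdivision $K^*$ of $K$, subcomplexes
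$E_i^+,E_i^-$ of $K^*$ for $1\le i\le d$, a PL map $R:Q\times[-1,1]^d\to Q$, and
a subpolyhedron $Z\subset Q$ with $\dim Z\le D/2+d$, such that:
\begin{enumerate}
\item for each $i$, the interiors in $Q$ of $E_i^+$ and $E_i^-$ cover $Q$;
\item each map $R(\cdot,u)$ sends every simplex of $K$ into itself;
\item $R(p,u)\in Z$ if for some $i$ either $p\in E_i^+$ and $u_i=1$, or
$p\in E_i^-$ and $u_i=-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
First let $d=1$, and let $K^b$ be the barycentric subdivision of $K$. Define
$h:Q\to[-1,1]$ to be $-1$ at the barycenters of simplices of dimension at most
$D/2$, to be $1$ at the other barycenters, and to be affine on each simplex of
$K^b$. The vertices of a simplex of $K^b$ come from simplices of distinct
dimensions. Hence the subcomplexes $L^\pm=h^{-1}(\pm1)$ have dimension at most
$D/2$. Put
\[
E^+=\{h\ge-\tfrac12\},\qquad E^-=\{h\le\tfrac12\},
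\]
and take a subdivision $K_1$ of $K^b$ in which these sets are subcomplexes.

For each vertex $v$ of $K_1$ and each sign, choose a vertex $r^\pm(v)$ of the
smallest simplex of $K^b$ containing $v$. If $v\in E^\pm$, then $h(v)\ne\mp1$,
so we can and do choose $r^\pm(v)\in L^\pm$. Triangulate the prisms
$\tau\times[-1,1]$, $\tau\in K_1$, compatibly and without new vertices. Extend
$(v,\pm1)\mapsto r^\pm(v)$ affinely over the simplices to a map $R_1$. If $\tau$
lies in a simplex $\rho$ of $K^b$, then $R_1(\tau\times[-1,1])\subset\rho$. So
each $R_1(\cdot,u)$ sends every simplex of $K$ into itself, and
\[
R_1(E^\pm\times\{\pm1\})\subset L^\pm .
\]

For general $d$, put $K_0=K$ and apply this construction to $K_{i-1}$, for
$i=1,\ldots,d$. This gives $K_i$, $E_i^\pm$, $L_i^\pm$ and $R_i$. Write
$R_i^{a}=R_i(\cdot,a)$, and set
\[
K^*=K_d,\qquad R(\cdot,u)=R_1^{u_1}\circ\cdots\circ R_d^{u_d}.
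\]
Then (1) and (2) hold. For $j>i$, the maps $R_j^{a}$ send $E_i^\pm$ into itself,
since this set is a subcomplex of $K_{j-1}$. Hence, if $p\in E_i^\pm$ and
$u_i=\pm1$, then $R(p,u)$ lies in
\[
\bigl\{R_1^{a_1}\circ\cdots\circ R_{i-1}^{a_{i-1}}(q):
q\in L_i^\pm,\ a\in[-1,1]^{i-1}\bigr\}.
\]
This is a polyhedron of dimension at most $D/2+i-1$. Let $Z$ be the union of
these $2d$ polyhedra.
\end{proof}

\subsection{Codes and traps}

A \emph{block} is a set of integers $[jN,(j+1)N)$ with $N$ dyadic and $j\ge0$. Any
two blocks are nested or disjoint. A sequence $(f_t)_{t\ge0}$ of maps defined on
$X$ is \emph{periodic}, with dyadic period $N$, if
\[
f_{s+t}=f_s\circ T_t\qquad(0\le s<N,\ N\mid t).
\]
A sequence of families of pairs is periodic if
$\cF_{s+t}=T_t^{-1}\cF_s$ for these $s,t$. By \eqref{eq:cocycle}, every larger
dyadic number is then a period as well. The first $N$ terms can be prescribed
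arbitrarily.

Fix a polyhedron $P$ and an integer $m\ge\dim P$.

\begin{Definition}
A \emph{code} is a periodic sequence $\Phi=(\Phi_t)$ of continuous maps $X\to P$.
For a block $J$, write $\Phi_J=(\Phi_t)_{t\in J}:X\to P^{|J|}$.

Let $K$ be a triangulation of $P^W$, with $W$ dyadic. For codes $\Phi,\Psi$, write
$\Psi\preceq_K\Phi$ if, for every $x\in X$ and every block $J$ of length $W$, each
simplex of $K$ that contains $\Phi_J(x)$ also contains $\Psi_J(x)$.
\end{Definition}

The relation $\preceq_K$ is transitive. If $K^*$ subdivides $K$, then
$\preceq_{K^*}$ implies $\preceq_K$.

\begin{Definition}
A \emph{trap of rate $\theta$} is a sequence $C=(C_N)$ of subpolyhedra
$C_N\subset P^N$, indexed by the dyadic numbers, such that $\dim C_N\le\theta N$
and only finitely many $C_N$ are nonempty. The $N$ with $C_N\ne\varnothing$ are
the \emph{lengths} of $C$. We say that $(\Phi,C)$ \emph{catches} $(x,t)$ if
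$\Phi_J(x)\in C_{|J|}$ for some block $J\ni t$.
\end{Definition}

\begin{Lemma}[Persistence]\label{lem:persist}
Let $K$ be a triangulation of $P^W$ and let $C$ be a trap. For every sufficiently
large dyadic $W'$ there is a triangulation $K'$ of $P^{W'}$ with the following
property. If $\Psi\preceq_{K'}\Phi$, then $\Psi\preceq_K\Phi$, and $(\Psi,C)$
catches everything that $(\Phi,C)$ catches.
\end{Lemma}

\begin{proof}
Let $W'$ be at least $W$ and at least every length of $C$. Consider the sets
$\{p\in P^{W'}:p|_J\in E\}$, where $J\subset[0,W')$ is a block, and either
$E=C_{|J|}$, or $|J|=W$ and $E$ is a simplex of $K$. These are finitely many
subpolyhedra. Choose $K'$ so that they are all subcomplexes.
\end{proof}

\subsection{The induction}

\begin{Proposition}\label{prop:induction}
Let $(\cF_t)$ be a periodic sequence of well-founded families. Let $\Phi$ be a
code, $K$ a triangulation of $P^W$, and $\eps>0$. Then there are a code
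$\Psi\preceq_K\Phi$, a trap $C$ of rate $m/2+\eps$ with all lengths at least $W$,
and a periodic sequence of separating maps $g_t$ for $\cF_t$, such that for all
$x$ and $t$,
\begin{equation}\label{eq:catch}
\|g_t(x)\|<1\quad\Longrightarrow\quad(\Psi,C)\text{ catches }(x,t).
\end{equation}
\end{Proposition}

\begin{proof}
The $T_t$ are homeomorphisms, so periodicity implies that $\rk\cF_t$ takes only
finitely many values. We use transfinite induction on their maximum $\alpha$,
for all $\Phi,W,K,\eps$ at once.

If $\alpha=0$, choose separating maps of constant norm one over one period and
extend them periodically. Take $\Psi=\Phi$ and the empty trap.

Let $\alpha>0$, and fix a dyadic $M\ge2/\eps$. For $r=0,\ldots,M$ we construct a
code $\Phi^r\preceq_K\Phi$ and a trap $C^r$ of rate $m/2+\eps$ with all lengths at
least $W$. Along the way we define $g_t$ for the $t$ with $t\bmod M<r$, so that
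\eqref{eq:catch} holds for these $t$ with $(\Phi^r,C^r)$ in place of $(\Psi,C)$.
Start with $\Phi^0=\Phi$ and the empty trap. Suppose that stage $r<M$ has been
reached.

\smallskip
\noindent\emph{Choosing new pairs.}
Apply Lemma~\ref{lem:persist} to $K$ and $C^r$. We obtain $W'$ and $K'$, where we
take $W'$ to be a multiple of $M$ and $W$, and a period of both $\Phi^r$ and
$(\cF_t)$. Apply Lemma~\ref{lem:halving} to $K'$, with $D=mW'$ and $d=W'/M$. We
obtain $K^*$, $E_i^\pm$, $R$ and $Z$, with
\begin{equation}\label{eq:Z}
\dim Z\le(m/2+1/M)W'.
\end{equation}

A block $J$ of length $W'$ contains $d$ times congruent to $r$ modulo $M$. If $t$
is the $i$th of them, put
\[
\pi_t=\Bigl(\{x:\Phi^r_J(x)\notin\operatorname{int}E_i^+\},\
\{x:\Phi^r_J(x)\notin\operatorname{int}E_i^-\}\Bigr).
\]
This is a pair by Lemma~\ref{lem:halving}(1). Any separating function $u_t$ for
it satisfies
\begin{equation}\label{eq:side}
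u_t(x)=\pm1\quad\Longrightarrow\quad\Phi^r_J(x)\in E_i^\pm .
\end{equation}
Let $\cF'_t=(\cF_t,\pi_t)$ for $t\equiv r\pmod M$. For the other $t$, let $\cF'_t$
consist of the single pair $(\varnothing,\varnothing)$, which is inessential.
The sequence $(\cF'_t)$ has period $W'$, and by \eqref{eq:rank} all its ranks are
less than $\alpha$.

\smallskip
\noindent\emph{Using the induction hypothesis.}
Apply the proposition to $(\cF'_t)$, $\Phi^r$, $K^*$ and $\eps/2$. This gives a
code $\Psi'\preceq_{K^*}\Phi^r$, a trap $C'$ of rate $m/2+\eps/2$ with all lengths
at least $W'$, and a periodic sequence of separating maps for $\cF'_t$. For
$t\equiv r\pmod M$, write this map as $(g_t,u_t)$, where $g_t$ separates $\cF_t$
and $u_t$ separates $\pi_t$. This defines $g_t$ on the new residue class.

For each block $J$ of length $W'$, set
\[
\Phi^{r+1}_J(x)=R\bigl(\Psi'_J(x),\,(u_t(x))_{t\in J,\ t\equiv r\ (\mathrm{mod}\ M)}\bigr).
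\]
Then $\Phi^{r+1}$ is a code. By Lemma~\ref{lem:halving}(2),
\[
\Phi^{r+1}\preceq_{K'}\Psi'\preceq_{K'}\Phi^r .
\]
By the choice of $K'$, we have $\Phi^{r+1}\preceq_K\Phi$, and $(\Phi^{r+1},C^r)$
catches everything that $(\Phi^r,C^r)$ catches.

For dyadic $N\ge W'$, applying $R$ on each of the $N/W'$ subblocks gives a PL map
$P^N\times[-1,1]^{N/M}\to P^N$. Let $C''_N$ be the image of
$C'_N\times[-1,1]^{N/M}$. Then
\begin{equation}\label{eq:loss}
\dim C''_N\le(m/2+\eps/2)N+N/M\le(m/2+\eps)N.
\end{equation}
Form $C^{r+1}$ from $C^r$ by adding $C''_N$ at each length $N\ge W'$, and adding
$Z$ at length $W'$. By \eqref{eq:Z} and \eqref{eq:loss}, this trap has rate
$m/2+\eps$. Its lengths are at least $W$.

\smallskip
\noindent\emph{Checking \eqref{eq:catch}.}
The earlier residue classes have been dealt with, since $C^{r+1}$ contains
$C^r$. Let $t\equiv r\pmod M$ and suppose that $\|g_t(x)\|<1$.

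If $|u_t(x)|<1$, the induction hypothesis gives a block $J'\ni t$ with
$\Psi'_{J'}(x)\in C'_{|J'|}$. Since $|J'|\ge W'$, it follows that
$\Phi^{r+1}_{J'}(x)\in C''_{|J'|}$.

If $u_t(x)=\pm1$, let $J$ and $i$ be as in the definition of $\pi_t$. Then
$\Phi^r_J(x)\in E_i^\pm$ by \eqref{eq:side}. As $E_i^\pm$ is a subcomplex of
$K^*$, also $\Psi'_J(x)\in E_i^\pm$. Lemma~\ref{lem:halving}(3) now gives
$\Phi^{r+1}_J(x)\in Z$.

In both cases $(\Phi^{r+1},C^{r+1})$ catches $(x,t)$, so stage $r+1$ is complete.
Finally take $\Psi=\Phi^M$ and $C=C^M$. On each residue class modulo $M$, the
sequence $(g_t)$ is taken from a periodic sequence. It is therefore periodic,
with any dyadic period that is a multiple of $M$ and of these $M$ periods.
\end{proof}

\subsection{From traps to mean dimension}

\begin{proof}[Proof of Proposition~\ref{prop:dyadic}]
Consider case (1), and let $\pi$ be the pair of $\cU=\{U,V\}$. Fix $n=2^k$ and put
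$m=\cD(\cU[n])$. Let $K$ be the nerve of a refinement of $\cU[n]$ of order $m$.
Realize it as a subcomplex $P$ of the standard simplex in some $\R^q$. A
partition of unity gives a map $\phi:X\to P$ such that, for each coordinate $v$,
the set $\{x:\phi(x)_v>0\}$ lies in a member of $\cU[n]$.

We use the preceding subsections for the sequence $S_k,S_{k+1},\ldots$, so that
$T_{nt}$ plays the role of $T_t$. Then $\Phi_t=\phi\circ T_{nt}$ is a code of
period one. For each $0\le i<n$, the families consisting of the single pair
$T_{i+nt}^{-1}\pi$ are well-founded, and they form a sequence in $t$ of period
one. Apply Proposition~\ref{prop:induction} with $\eps=1$ to these $n$ sequences
in turn. Before each application, use Lemma~\ref{lem:persist} to protect what has
already been obtained, and at the end take the union of the traps. We get a code
$\Psi\preceq_K\Phi$, a trap $C$ of rate $m/2+1$, and separating functions
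$g_{i,t}$ for $T_{i+nt}^{-1}\pi$, such that
\begin{equation}\label{eq:lambda}
\lambda_t(x):=\min_{0\le i<n}|g_{i,t}(x)|<1
\quad\Longrightarrow\quad(\Psi,C)\text{ catches }(x,t).
\end{equation}

Let $e_t(x)=(\sgn g_{i,t}(x))_{0\le i<n}$, and define
\[
\Theta_t(x)=\bigl((1-\lambda_t(x))\Psi_t(x),\ \lambda_t(x)e_t(x)\bigr)
\in\R^q\times\R^n .
\]
This map is continuous, because $e_t$ is locally constant where $\lambda_t>0$.

Each fiber of $\Theta_t$ lies in a member of $T_{nt}^{-1}\cU[n]$. Indeed, suppose
first that the second component is nonzero on the fiber. Then each $g_{i,t}$ has
a constant nonzero sign there. A positive sign implies $T_{i+nt}x\in U$, and a
negative sign implies $T_{i+nt}x\in V$. If the second component is zero, then
$\lambda_t=0$ and $\Psi_t$ is constant on the fiber. Choose a positive coordinate
$v$ of this constant. Since $\Psi\preceq_K\Phi$, we have $\phi(T_{nt}x)_v>0$ on the
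whole fiber, which proves the claim.

Let $N$ be dyadic and at least every length of $C$, and put
$\Theta=(\Theta_t)_{0\le t<N}$. By the claim and \eqref{eq:cocycle}, each fiber of
$\Theta$ lies in a member of $\cU[nN]$.

We now bound $\dim\Theta(X)$. For $x\in X$, let $\mathcal J(x)$ be the collection
of maximal blocks $J\subset[0,N)$ with $\Psi_J(x)\in C_{|J|}$. These blocks are
disjoint. By \eqref{eq:lambda}, $\Theta_t(x)=(0,e_t(x))$ for every $t<N$ outside
their union. There are finitely many possibilities for $\mathcal J(x)$ and
$(e_t(x))_{t<N}$. Once they are fixed, $\Theta(x)$ lies in the image of
\[
\prod_{J\in\mathcal J(x)}\bigl(C_{|J|}\times[0,1]^J\bigr)
\]
under a fixed polynomial map. This polyhedron has dimension at most $(m/2+2)N$.
Lipschitz maps do not increase Hausdorff dimension, which bounds covering
dimension from above. Hence Lemma~\ref{lem:fibers} gives
\[
\cD(\cU[nN])\le(m/2+2)N .
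\]
Dividing by $nN$, we obtain
\[
\delta(\cU)\le\frac{\cD(\cU[n])}{2n}+\frac2n .
\]
Letting $n\to\infty$ gives $\delta(\cU)\le\delta(\cU)/2$. As $\delta(\cU)\le1$, it
is zero.

In case (2), let $\cU=\{U_1,\ldots,U_l\}$ and choose closed sets $A_j\subset U_j$
that cover $X$. The join of the covers $\{U_j,X\setminus A_j\}$ refines $\cU$. Each
of them has $\delta=0$ by case (1). Since $\delta$ is monotone and subadditive,
$\delta(\cU)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $S_j=T^{2^j}$ we have $\delta(\cU)=\mdim(X,T,\cU)$. Both assertions are then
the contrapositives of Proposition~\ref{prop:dyadic}.
\end{proof}

\section{Positive sofic mean dimension implies strong infinite-dimensionality}
\label{sec:groups}

Let $G$ act on $X$, and let $\rho$ be a compatible metric. If $G$ is amenable, then
$\mdim(X,G,\cU)$ is the limit of $\cD(\cU^{E})/|E|$ along a left F\o lner sequence
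\cite{LW}.

A sofic approximation $\Sigma$ is a sequence of maps
$\tau_i:G\to\operatorname{Sym}(n_i)$, with $n_i\to\infty$, with two properties.
For fixed $g,h$, we have $\tau_i(gh)a=\tau_i(g)\tau_i(h)a$ for all but $o(n_i)$
points $a$. For fixed $g\ne h$, we have $\tau_i(g)a\ne\tau_i(h)a$ for all but
$o(n_i)$ points $a$. For finite $F\subset G$ and $\kappa>0$, let $\Map_i(F,\kappa)$
be the set of $x\in X^{n_i}$ with
\[
\sum_{a=1}^{n_i}\rho(gx_a,x_{\tau_i(g)a})^2\le\kappa^2n_i\qquad(g\in F).
\]
Let $\cU^{n_i}$ be the cover of $X^{n_i}$ by products of members of $\cU$. Li's
sofic mean dimension \cite{Li} of $\cU$ is
\[
\mdim_\Sigma(X,G,\cU)=\inf_{F,\kappa}\ \limsup_{i\to\infty}
\frac{\cD\bigl(\cU^{n_i}|_{\Map_i(F,\kappa)}\bigr)}{n_i},
\]
where the quotient is $-\infty$ if $\Map_i(F,\kappa)$ is empty.

The infimum in Theorem~\ref{thm:groups}(1) is known as the naive mean dimension
of $\cU$. It was compared with sofic mean dimension by Liang and Yan \cite{LY}. We
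give a direct proof of the comparison that we need for a fixed cover.

\begin{Lemma}\label{lem:sampling}
Let $F\subset G$ be finite and let $0<c\le|F|$. Whenever they are defined, both
$\mdim(X,G,\cU)$ and $\mdim_\Sigma(X,G,\cU)$ are at most
\[
c\,\frac{\cD(\cU^F)}{|F|}+e^{-c}|\cU| .
\]
\end{Lemma}

\begin{proof}
Put $m=\cD(\cU^F)$. In the amenable case, let $E$ be a F\o lner set. Form a random
set $H$ by including each element of $F^{-1}E$ independently with probability
$c/|F|$. Each element of $E$ lies outside $FH$ with probability at most $e^{-c}$.
Since $\cU^{Fh}=h^{-1}\cU^F$, subadditivity gives
\[
\cD(\cU^E)\le m|H|+|\cU|\,|E\setminus FH| .
\]
Take expectations, divide by $|E|$, and use $|F^{-1}E|/|E|\to1$.

In the sofic case, choose a finite open cover $\cV$ of order at most $m$ such that
the closure of each member lies in a member of $\cU^F$. There is $\eta>0$ such
that, for all $V\in\cV$ and $g\in F$, the $\eta$-neighborhood of $gV$ lies in a
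member of $\cU$. Using partitions of unity, define a map $\phi$ from $X$ to the
nerve of $\cV$, and a map $\psi$ from $X$ to the standard simplex of $\R^{\cU}$,
subordinate to the respective covers.

Write $n=n_i$ and $\tau=\tau_i$. For $H\subset\{1,\ldots,n\}$, let $H'$ be the
complement of $\tau(F)H$. For all but $o(n)$ points $b$, the points
$\tau(g)^{-1}b$ with $g\in F$ are distinct. The same random choice therefore gives
a set $H$ with
\[
m|H|+|\cU|\,|H'|\le\bigl(cm/|F|+e^{-c}|\cU|+o(1)\bigr)n .
\]
For $b\in H'$, put $\lambda_b=1$. For $b\notin H'$, fix $g_b\in F$ and $a_b\in H$
with $b=\tau(g_b)a_b$, and put
\[
\lambda_b(x)=\max\{0,\ \rho(g_bx_{a_b},x_b)-\eta/2\}.
\]
On $\Map_i(F,\kappa)$, consider the continuous map
\[
x\longmapsto\bigl((\phi(x_a))_{a\in H},\ (\lambda_b(x)\psi(x_b))_{1\le b\le n}\bigr).
\]
If $\lambda_b(x)\psi(x_b)\ne0$, this vector determines a member of $\cU$ containing
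$x_b$. Otherwise $x_b$ is within $\eta/2$ of $g_bx_{a_b}$, and $\phi(x_{a_b})$
determines such a member. So each fiber lies in a member of $\cU^n$.

For each $x$, at most $4|F|\kappa^2n/\eta^2$ indices $b\notin H'$ have
$\lambda_b(x)>0$. The image therefore has dimension at most
\[
m|H|+|\cU|\bigl(|H'|+4|F|\kappa^2n/\eta^2\bigr).
\]
Apply Lemma~\ref{lem:fibers}, divide by $n$, and let $i\to\infty$ and then
$\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Put $F_0=\{e\}$. Since $G$ is infinite, we can choose inductively
$S_j\in G\setminus F_j^{-1}F_j$ and put $F_{j+1}=F_j\cup F_jS_j$. Then $|F_j|=2^j$
and $\cU^{F_j}=\cU[2^j]$. If either conclusion of the theorem fails,
Proposition~\ref{prop:dyadic} gives $\cD(\cU^{F_j})/|F_j|\to0$. This contradicts
(1). Applying Lemma~\ref{lem:sampling} to $F_j$, and letting $j\to\infty$ and then
$c\to\infty$, we see that it also contradicts (2) and (3).
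\end{proof}

\section{A system with UPMD but no long essential family of translates}

We prove Theorem~\ref{thm:example} by deleting from $[0,1]^{\Z}$ one thin open set
for each family that is to be made inessential. Different families of the same
size are assigned disjoint sets of coordinate values. Distributing tasks among
the levels of a coordinate is a familiar device in dimension theory; see for
instance \cite{RSW}. Here it ensures that a point of an $n$-dimensional cube lies
in far fewer than $n$ deleted sets.

\subsection{Gates and patterns}

Fix integers $2\le d_1<d_2<\cdots$ with
\begin{equation}\label{eq:sum}
\sum_{\ell\ge1}\frac{2\ell+1}{d_\ell}\le\frac\eps2 .
\end{equation}
A \emph{pattern of level $\ell$} is a set $F\subset\Z$ with $|F|=d_\ell$. Its
\emph{hull} is $F+\{-\ell,\ldots,\ell\}$. A \emph{label of level $\ell$} is a triple
$(F,t,c)$, taken up to simultaneous translation, where $F$ is a pattern of level
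$\ell$, $t\in F$, and $c$ is an integer with $|c-t|\le\ell$.

We choose nonempty open intervals in $(0,1)$, called \emph{gates}. Each gate
carries one label, and hence a level. We require:
\begin{enumerate}[label=(G\arabic*)]
\item the gates of level $\ell$ are pairwise disjoint and have length at most
$1/\ell$;
\item each label of level $\ell$ is carried by finitely many gates, and every
subinterval of $[0,1]$ of length $1/\ell$ contains one of them;
\item no gate contains an endpoint of a gate of lower level.
\end{enumerate}
To construct level $\ell$, note that the endpoints of the gates of lower levels
form a nowhere dense set, by (G1). Divide $[0,1]$ into $2\ell$ equal parts. In
each part take an open interval avoiding those endpoints, and inside it take
disjoint intervals, one for each of the countably many labels of level $\ell$.

By (G1) and (G3), a gate of level $\ell$ is contained in every gate of lower level
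that meets its closure, and its endpoints lie in no gate of level at least
$\ell$.

Let $\Gamma(F,t,c)$ be the union of the gates labelled by $(F,t,c)$. For
$x\in[0,1]^{\Z}$ and a pattern $F$ of level $\ell$, we say that $c$ \emph{serves}
$(F,t)$ in $x$ if $|c-t|\le\ell$ and $x_c\in\Gamma(F,t,c)$. At each level, the value
$x_c$ determines at most one label, and the position $c$ fixes the translation.
Thus:
\begin{itemize}
\item[($\star$)] at each level, a coordinate serves at most one $(F,t)$.
\end{itemize}
The pattern $F$ \emph{occurs} in $x$ if $(F,t)$ is served for every $t\in F$. By
($\star$), this takes at least $|F|$ coordinates. Define
\[
X=\{x\in[0,1]^{\Z}:\text{no pattern occurs in }x\}.
\]
This set is closed and shift-invariant, and it contains the zero sequence.

\begin{proof}[Proof of Theorem~\ref{thm:example}(1)]
Let $(A,B)$ be a pair in $X$. By compactness there is $\ell$ such that
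\[
\max_{|c|\le\ell}|x_c-y_c|>1/\ell\qquad(x\in A,\ y\in B).
\]
Let $F$ be a pattern of level $\ell$. For $t\in F$, let $Q_t$ be the set of $x\in X$
in which $(F,t)$ is not served. By (G2), $Q_t$ is a finite disjoint union of closed
sets, on each of which every coordinate $x_c$ with $|c-t|\le\ell$ varies by at most
$1/\ell$. None of these sets meets both $\sigma^{-t}A$ and $\sigma^{-t}B$. By
Tietze's theorem, $(\sigma^{-t}A,\sigma^{-t}B)$ has a separating function that
takes only the values $\pm1$ on $Q_t$. The sets $Q_t$, $t\in F$, cover $X$, so these
functions have no common zero. Take $d=d_\ell$.
\end{proof}

\subsection{Lebesgue's lemma with holes}

\begin{Lemma}\label{lem:holes}
Let $O_1,\ldots,O_n$ be open subsets of $[-1,1]^n$ such that $s_j\ne0$ for all
$s\in O_j$. Suppose that no point lies in more than $r$ of them, and let $Y$ be the
complement of their union. If $\gamma$ is a finite open cover of $Y$ and none of
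its members meets two opposite faces of the cube, then $\ord(\gamma)\ge n-r$.
\end{Lemma}

\begin{proof}
Note that $0\in Y$. Put $D=\ord(\gamma)$ and suppose that $D+r<n$. For
$W\in\gamma$, choose $v_W\in\R^n$ whose $j$th coordinate is positive if $W$ meets
the face $\{s_j=1\}$, and negative otherwise. Choose these vectors generically, so
that every square minor of the matrix they form is nonzero. A convex combination
of at most $D+1$ of them then has at most $D$ zero coordinates.

Let $(\rho_W)$ be a partition of unity on $Y$ subordinate to $\gamma$, and put
$f=\sum_W\rho_Wv_W$. For $s\in Y$ with $|s_j|=1$, we have $s_jf_j(s)>0$. Extend each
$f_j$ first to the faces $\{s_j=\pm1\}$, keeping $s_jf_j(s)\ge0$ there, and then to
the whole cube. The set $\Omega$ on which $f$ has at most $D$ zero coordinates is
open and contains $Y$. Hence there are continuous functions
$\mu_j:[-1,1]^n\to[0,1]$, with $\mu_j=0$ outside $O_j$, such that $\max_j\mu_j=1$
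outside $\Omega$. Set
\[
h_j(s)=(1-\mu_j(s))f_j(s)+\mu_j(s)s_j .
\]
Since $s_jh_j(s)\ge0$ when $|s_j|=1$, the Poincar\'e--Miranda theorem gives a common
zero $s$ of $h_1,\ldots,h_n$. If $s\notin\Omega$, then $\mu_j(s)=1$ for some $j$, so
$h_j(s)=s_j\ne0$. If $s\in\Omega$, then $h_j(s)=f_j(s)$ for all but at most $r$
indices, so at most $D+r<n$ of the $h_j(s)$ vanish. Both cases are impossible.
\end{proof}

Given a finite set $\Lambda\subset[0,1]$ containing $0$, call a pattern $F$
\emph{$\Lambda$-clean} if none of the sets $\Gamma(F,t,c)$ meets $\Lambda$.

\begin{Lemma}\label{lem:cube}
Let $I_1,\ldots,I_n$ be disjoint finite subsets of $\Z$, and let
$\Xi:[-1,1]^n\to[0,1]^{\Z}$ be continuous. Suppose that for every $s$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Xi(s)$ vanishes outside $I_1\cup\cdots\cup I_n$;
\item for each $j$, at most one coordinate of $\Xi(s)$ in $I_j$ has its value
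outside $\Lambda$, and none does if $s_j=0$;
\item every pattern that occurs in $\Xi(s)$ is $\Lambda$-clean.
\end{enumerate}
If $\gamma$ is a finite open cover of $\Xi^{-1}(X)$ and none of its members meets
two opposite faces, then $\cD(\gamma)\ge(1-\eps/2)n$.
\end{Lemma}

\begin{proof}
Let $O_j$ be the set of $s$ for which some pattern $F$ occurs in $\Xi(s)$ with
$(F,\min F)$ served by a coordinate in $I_j$. These sets are open. By (a), their
union is the complement of $\Xi^{-1}(X)$. By (b) and (c), $s_j\ne0$ on $O_j$.

Fix $s$. At most $n$ coordinates of $\Xi(s)$ have values outside $\Lambda$, and only
these can serve a pattern that occurs. By ($\star$), at most $n/d_\ell$ patterns of
level $\ell$ occur. Each of them puts $s$ in at most $2\ell+1$ of the sets $O_j$. By
\eqref{eq:sum}, $s$ lies in at most $\eps n/2$ of them. Now apply
Lemma~\ref{lem:holes} to each refinement of $\gamma$.
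\end{proof}

\subsection{Uniformly positive mean dimension}

Call a number in $[0,1]$ \emph{tame} if it lies in only finitely many gates. Zero
and all endpoints of gates are tame. Call a point of $X$ \emph{simple} if it has
finite support and all its coordinates are tame.

\begin{Lemma}\label{lem:simple}
\begin{enumerate}
\item Every $x\in X$ is a limit of simple points whose supports are contained in
that of $x$.
\item Every simple point $x$ is joined to $0$ by a path in $X$ made of finitely
many segments, each of which changes one coordinate in the support of $x$ and has
simple endpoints.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), replace all distant coordinates by $0$. A remaining value that is not tame
lies in gates of arbitrarily high level; replace it by an endpoint of one of very
high level. These changes put no coordinate into a new gate, so the resulting
point lies in $X$.

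For (2), there are finitely many incidences between coordinates of $x$ and gates.
Take one of maximal level $\ell$, and slide that coordinate to an endpoint of its
gate. On the way it enters no new gate of level at most $\ell$, so no pattern of
such a level occurs. No other coordinate lies in a gate of higher level, and a
pattern needs at least two coordinates, so no pattern of higher level occurs
either. The segment thus stays in $X$, and it ends at a simple point with fewer
incidences. Repeat until none is left. Then slide the coordinates to $0$ one at a
time. During this last stage at most one coordinate lies in a gate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}(2)]
Let $\cU=\{U,V\}$ be a cover of $X$ by non-dense open sets. By
Lemma~\ref{lem:simple}, there are simple points $u\notin\overline U$ and
$v\notin\overline V$. Choose $w$ so large that $[-w,w]$ contains their supports,
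no point of $U$ agrees with $u$ on $[-w,w]$, and no point of $V$ agrees with $v$
there. Join the two paths from Lemma~\ref{lem:simple} to a path
$\xi:[-1,1]\to X$ with
\[
\xi(-1)=u,\qquad\xi(0)=0,\qquad\xi(1)=v .
\]
Let $\Lambda$ be the set of all coordinate values at the endpoints of its segments.

The set $\Lambda$ is finite and consists of tame numbers, so only finitely many
gates meet it. Hence there is $b$ such that every pattern that is not
$\Lambda$-clean has a hull of diameter less than $b$. Put $L=2w+b+1$. For
$s\in[-1,1]^n$, define
\[
\Xi(s)=\sum_{j=1}^n\sigma^{-(j-1)L}\xi(s_j),\qquad
I_j=(j-1)L+\{-w,\ldots,w\}.
\]
Conditions (a) and (b) of Lemma~\ref{lem:cube} hold by construction. If a pattern
that is not $\Lambda$-clean occurred in $\Xi(s)$, its hull would meet only one
$I_j$. A translate of it would then occur in $\xi(s_j)\in X$, which is impossible.
So (c) holds too.

For $s\in\Xi^{-1}(X)$, the point $\sigma^{(j-1)L}\Xi(s)$ lies outside $U$ if
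$s_j=-1$, and outside $V$ if $s_j=1$. Thus no member of
$\Xi^{-1}(\cU_0^{nL-1})$ meets two opposite faces. Lemma~\ref{lem:cube} gives
$\cD(\cU_0^{nL-1})\ge n/2$, and so $\mdim(X,\sigma,\cU)\ge1/(2L)$.
\end{proof}

\subsection{A minimal subsystem}

We adapt the construction of minimal systems of positive mean dimension in
\cite{LW}. A \emph{frame} consists of a periodic set $D\subset\Z$ and a periodic
point $z\in X$ with the following properties: $z$ vanishes outside $D$, and
whenever some coordinate serves $(F,t)$ in $z$, the hull of $F$ is contained in
$D$. For a frame we have
\begin{equation}\label{eq:glue}
y\in X\ \text{ and }\ y|_D=0\quad\Longrightarrow\quad z+y\in X .
\end{equation}
Indeed, suppose that $F$ occurs in $z+y$. If a coordinate in $D$ serves it, then its
hull lies in $D$, and $F$ occurs in $z$. Otherwise $F$ occurs in $y$.

\begin{proof}[Proof of Theorem~\ref{thm:example}(3)]
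Fix a compatible metric on $X$. We construct frames $(D_k,z^k)$ of period $p_k$,
starting with $D_0=\varnothing$, $z^0=0$ and $p_0=1$. Put
\[
X_k=\{x\in X:x|_{D_k}=z^k|_{D_k}\},\qquad
Y_k=\bigcup_{0\le j<p_k}\sigma^jX_k .
\]
Each $Y_k$ is closed and invariant.

Setting coordinates to zero preserves membership in $X$. By
Lemma~\ref{lem:simple}(1) and \eqref{eq:glue}, there are therefore simple points
$y^1,\ldots,y^q$, vanishing on $D_k$, such that the points $\sigma^j(z^k+y^a)$, with
$0\le j<p_k$ and $1\le a\le q$, are $2^{-k}$-dense in $Y_k$. Choose $w$ so large
that $[-w,w]$ contains the support of each $y^a$ and the hull of each of the
finitely many patterns served by its coordinates. We also require that, if two
points agree on $[-w,w]$, their first $p_k$ shifts are within $2^{-k}$ of each
other.

Translate the $y^a$ by multiples of $p_k$ so that the corresponding translates of
$[-w,w]$, which we call windows, are disjoint. If $p_{k+1}$ is a sufficiently large
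multiple of $p_k$, the windows can be placed inside
\begin{equation}\label{eq:windows}
\bigl[(1-2^{-k-2}\eps)p_{k+1},\ p_{k+1}\bigr).
\end{equation}
Repeat this arrangement with period $p_{k+1}$, and let $y$ be the sum of all the
translates. A pattern served in $y$ has its hull inside one window, so $y\in X$.
Let $z^{k+1}=z^k+y$, and let $D_{k+1}$ be the union of $D_k$ and all the windows. By
\eqref{eq:glue} and the choice of $w$, this is a frame.

We have $Y_{k+1}\subset Y_k$, and the orbit of every point of $Y_{k+1}$ is
$2^{1-k}$-dense in $Y_k$. Hence $Y=\bigcap_kY_k$ is minimal. Put $D=\bigcup_kD_k$ and
$z=\lim_kz^k$. If $x\in X$ vanishes on $D$, then $z^k+x\in Y_k$ for every $k$, and so
$z+x\in Y$.

Fix $N$, and let $c_1,\ldots,c_n$ be the integers in $[0,N)\setminus D$. By
\eqref{eq:windows}, $n\ge(1-\eps/2)N$. Let $a\in(0,1)$ be an endpoint of a gate of
level one. It lies in no gate, so every pattern is $\Lambda$-clean for
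$\Lambda=\{0,a\}$. Take an increasing homeomorphism $\theta:[-1,1]\to[0,1]$ with
$\theta(0)=a$. Define $\Xi(s)_{c_j}=\theta(s_j)$, with all other coordinates zero.
Then Lemma~\ref{lem:cube} applies with $I_j=\{c_j\}$, and $s\mapsto z+\Xi(s)$ maps
$\Xi^{-1}(X)$ into $Y$.

Let $\cU$ be the cover of $Y$ by $\{x_0>0\}$ and $\{x_0<1\}$. No member of the
pullback of $\cU_0^{N-1}$ meets two opposite faces. Therefore
\[
\cD(\cU_0^{N-1})\ge(1-\eps/2)^2N\ge(1-\eps)N,
\]
and $\mdim(Y,\sigma)\ge1-\eps$.
\end{proof}

\subsection{Concluding remarks}

We return to a general system, and record a relative form of
Theorem~\ref{thm:main} together with an example showing that its growth hypothesis
is sharp.

\begin{Theorem}
Let $p:(X,T)\to(Y,S)$ be a factor map whose fibers are all weakly
infinite-dimensional. Then, for every finite open cover $\cU$ of $X$,
\[
\lim_{n\to\infty}\frac1n\sup_{y\in Y}\cD\bigl(\cU_0^{n-1}|_{p^{-1}(y)}\bigr)=0 .
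\]
\end{Theorem}

\begin{proof}
Take a zero-dimensional extension $Z$ of $(Y,S)$, and let $X'=X\times_YZ$. The fibers
of $X'\to Z$ are copies of the fibers of $p$, and every fiber of $p$ appears. By
Theorem~\ref{thm:main}, applied to the pullback of $\cU$, it suffices to show that
$X'$ is weakly infinite-dimensional.

Consider an infinite sequence of pairs in $X'$. On the fiber over $z\in Z$, choose
separating functions without a common zero, and extend them to separating
functions on $X'$. Their common zero set is compact, so it misses the part of $X'$
over a clopen neighborhood of $z$. Patching these choices over a finite clopen
partition of $Z$ shows that the sequence is inessential.
\end{proof}

\begin{Example}\label{ex:slow}
Let $a_n=o(n)$. Choose integers $0<L_1<L_2<\cdots$ such that $a_n\le n/(k+1)$ for
$n>L_k$. Let $X$ consist of the points of $[0,1]^{\Z}$ that are supported in a
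translate of one of the finite sets $k\Z\cap[0,L_k)$. Only finitely many of these
translates contain two given integers, and every point with at most one nonzero
coordinate lies in $X$. So $X$ is closed. It is a countable union of
finite-dimensional cubes, and hence weakly infinite-dimensional.

Let $\cU$ be the cover by $\{x_0>0\}$ and $\{x_0<1\}$. For $L_{k-1}<n\le L_k$, apply
Lemma~\ref{lem:holes} with $r=0$ to the cube of points supported in
$k\Z\cap[0,n)$. It gives $\cD(\cU_0^{n-1})\ge n/k\ge a_n$. Thus on a weakly
infinite-dimensional space $\cD(\cU_0^{n-1})$ can exceed any prescribed sublinear
rate for all large $n$.
\end{Example}

\begin{thebibliography}{RSW79}

\bibitem[BB22]{BB}
A.~Balitskiy and A.~Berdnikov, \emph{Waist of maps measured via Urysohn width},
Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem[Bar26]{Bar}
T.~Barak, \emph{An entropy bound for mean dimension of open covers},
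arXiv:2610.08625.

\bibitem[BL26]{BL}
T.~Barak and E.~Lindenstrauss, \emph{Uniformly positive mean dimension},
arXiv:2607.01501.

\bibitem[Bla92]{Bla}
F.~Blanchard, \emph{Fully positive topological entropy and topological mixing},
Contemp. Math. \textbf{135} (1992), 95--105.

\bibitem[Bor88]{Bor}
P.~Borst, \emph{Classification of weakly infinite-dimensional spaces. I},
Fund. Math. \textbf{130} (1988), 1--25.

\bibitem[EN17]{EN}
G.~A. Elliott and Z.~Niu, \emph{The $C^*$-algebra of a minimal homeomorphism of
zero mean dimension}, Duke Math. J. \textbf{166} (2017), 3569--3594.

\bibitem[Eng95]{Eng}
R.~Engelking, \emph{Theory of dimensions, finite and infinite}, Heldermann, 1995.

\bibitem[GG24]{GG}
F.~Garc\'ia-Ramos and Y.~Gutman, \emph{Local mean dimension theory for sofic group
actions}, arXiv:2401.08440.

\bibitem[Gro88]{Gro88}
M.~Gromov, \emph{Width and related invariants of Riemannian manifolds},
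Ast\'erisque \textbf{163--164} (1988), 93--109.

\bibitem[Gro99]{Gro99}
M.~Gromov, \emph{Topological invariants of dynamical systems and spaces of
holomorphic maps. I}, Math. Phys. Anal. Geom. \textbf{2} (1999), 323--415.

\bibitem[KL07]{KL}
D.~Kerr and H.~Li, \emph{Independence in topological and $C^*$-dynamics},
Math. Ann. \textbf{338} (2007), 869--926.

\bibitem[Li13]{Li}
H.~Li, \emph{Sofic mean dimension}, Adv. Math. \textbf{244} (2013), 570--604.

\bibitem[LY]{LY}
B.~Liang and K.~Yan, \emph{Naive mean dimension}, arXiv preprint.

\bibitem[Lin99]{Lin99}
E.~Lindenstrauss, \emph{Mean dimension, small entropy factors and an embedding
theorem}, Publ. Math. IH\'ES \textbf{89} (1999), 227--262.

\bibitem[LW00]{LW}
E.~Lindenstrauss and B.~Weiss, \emph{Mean topological dimension},
Israel J. Math. \textbf{115} (2000), 1--24.

\bibitem[Pol81]{Pol81}
R.~Pol, \emph{A weakly infinite-dimensional compactum which is not
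countable-dimensional}, Proc. Amer. Math. Soc. \textbf{82} (1981), 634--636.

\bibitem[Pol83]{Pol83}
R.~Pol, \emph{On classification of weakly infinite-dimensional compacta},
Fund. Math. \textbf{116} (1983), 169--188.

\bibitem[RS72]{RS}
C.~P. Rourke and B.~J. Sanderson, \emph{Introduction to piecewise-linear
topology}, Springer, 1972.

\bibitem[RSW79]{RSW}
L.~R. Rubin, R.~M. Schori and J.~J. Walsh, \emph{New dimension-theory techniques
for constructing infinite-dimensional examples}, General Topology Appl.
\textbf{10} (1979), 93--102.

\bibitem[Tsu19]{Tsu19}
M.~Tsukamoto, \emph{Mean dimension of full shifts}, Israel J. Math. \textbf{230}
(2019), 183--193.

\bibitem[Tsu22]{TsuH}
M.~Tsukamoto, \emph{On an analogue of the Hurewicz theorem for mean dimension},
arXiv preprint, 2022.

\end{thebibliography}

\end{document}
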